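\documentclass[12pt,reqno]{amsart}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\DeclareMathOperator{\divis}{div}
\DeclareMathOperator{\lcm}{lcm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remarks}[lemma]{Remarks}

\begin{document}

\title[On two theorems of Hertling and Kurbel]
{On two theorems of Hertling and Kurbel about quasihomogeneous singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Hertling and Kurbel bounded the weighted degree of an isolated
quasihomogeneous singularity in terms of its Milnor number, and they
determined the singularities for which this number is prime.
We give short proofs of both theorems. The weights are written in lowest
terms, and two divisibility relations between their numerators and
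denominators take the place of explicit formulas for the weights.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{s1}

\noindent
The paper \cite{HK} of Hertling and Kurbel has two main results on a
quasihomogeneous polynomial in $n$ variables with an isolated singularity
and Milnor number $\mu$. Theorem 4.1 there bounds the degree $d$ of the
reduced weight system by an explicit multiple of $\mu$.
Theorem 6.1 there says that a polynomial with weights $<\frac12$ and with
prime $\mu$ is of chain type, and it gives its weights and the eigenvalues
of its monodromy. Both are proved here with all their parts and with
the same constants.

The proofs in \cite{HK} attach a graph to the polynomial. They solve the
linear equations for the weights on its cycles and trees, cut the trees into
chains, and estimate the resulting quotients of alternating sums of products
of exponents. Hertling and Zilke \cite[section 4]{HZ} later extended some of
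these formulas. We have not found another proof of either theorem in the
literature. The proofs below start from the same linear equations, but their
estimates do not require solving them.

Section \ref{s2} states the formulas of Milnor and Orlik, which are the only
results used without proof. It then proves one elementary lemma on the
numerators and denominators of the weights.

Section \ref{s3} proves the bound for $d$. The variables are grouped by the
denominators of their weights. Every group satisfies an inequality of the
same form, and the product of these inequalities telescopes.

Section \ref{s4}, which is independent of section \ref{s3}, treats prime
$\mu$. Such a $\mu$ divides the numerator of $1-w_j$ for some weight $w_j$.
A one-line estimate shows that this numerator is at most $\mu$, and the
chain type is the case of equality.

Remarks at the end of each section say which ingredients come from earlier
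work. References to \cite{HK} and \cite{HZ} follow the numbering of the
arXiv versions.

\section{Numerators and denominators of the weights}\label{s2}

\noindent
Let $\N=\{1,2,\dots\}$, $n\in\N$ and $N=\{1,\dots,n\}$.
In the whole paper $f\in\C[x_1,\dots,x_n]$ is quasihomogeneous with weights
$$w_1,\dots,w_n\in\Q\cap(0,\tfrac12]$$
and has an isolated singularity at $0$. So each monomial $x^\alpha$ of $f$
has weighted degree $\sum_j\alpha_jw_j=1$, and $0$ is the only common zero of
the partial derivatives of $f$. Write
$$w_j=\frac{s_j}{t_j},\qquad 1-w_j=\frac{u_j}{t_j},\qquad
d:=\lcm(t_1,\dots,t_n),$$
with $s_j,t_j\in\N$ coprime and $u_j=t_j-s_j$. Both fractions are in lowest
terms. The tuple $(dw_1,\dots,dw_n,d)$ consists of integers with greatest
common divisor $1$. It is the {\it reduced weight system} of $f$.
For $J\subset N$ put
$$\mu(J):=\prod_{j\in J}\frac{1-w_j}{w_j}=\prod_{j\in J}\frac{u_j}{s_j}.$$
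Each factor is $\geq1$, with equality only if $w_j=\frac12$.

Let $\mu$ be the Milnor number of $f$, and let $\Delta(z)$ be the
characteristic polynomial of the monodromy on the Milnor lattice.
The {\it divisor} of a polynomial $\prod_i(z-\lambda_i)$ with
$\lambda_i\in\C^*$ is the element $\sum_i\langle\lambda_i\rangle$ of the
group ring $\Q[\C^*]$. The divisors $\Lambda_a:=\divis(z^a-1)$ satisfy
$\Lambda_1=1$, and $\Lambda_a\Lambda_b=a\Lambda_b$ if $a\mid b$.

\begin{theorem}\label{t2.1}\cite[Theorems 1 and 4]{MO}
$$\mu=\mu(N)\qquad\textup{and}\qquad
\divis\Delta=\prod_{j=1}^n\Bigl(\frac{1}{s_j}\Lambda_{t_j}-1\Bigr).$$
\end{theorem}

An algebraic proof of the first formula is written out in \cite{So}.
The second formula is needed only for theorem \ref{t4.1} (c).

By a {\it cycle} of a map $\kappa:N\to N$ we mean a nonempty subset which
$\kappa$ permutes cyclically. A fixed point counts as a cycle.
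Iterating $\kappa$ leads from any index into a cycle.

\begin{lemma}\label{t2.2}
(a) There are a map $\kappa:N\to N$ and numbers $a_j\in\N$ such that
$x_j^{a_j}x_{\kappa(j)}$ is a monomial of $f$ for each $j\in N$.
In particular
\begin{equation}\label{2.1}
a_jw_j=1-w_{\kappa(j)}.
\end{equation}

(b) $t_{\kappa(j)}$ divides $t_j$, and $s_j$ divides $u_{\kappa(j)}$.

(c) The weights on a cycle $C$ of $\kappa$ all have the same denominator $t$,
and $\mu(C)\geq t-1$.
\end{lemma}

{\bf Proof:}
(a) Some $\partial f/\partial x_k$ does not vanish identically on the
$x_j$-axis. As it vanishes at $0$, it contains a monomial $x_j^a$ with
$a\geq1$. Put $\kappa(j):=k$ and $a_j:=a$.

(b) With $k=\kappa(j)$, equation \eqref{2.1} reads $a_js_jt_k=u_kt_j$.
Now use $\gcd(t_k,u_k)=1$ and $\gcd(s_j,t_j)=1$.

(c) By (b) the denominators on $C$ divide one another, so they are equal.
Multiplying \eqref{2.1} over $C$ shows that $\mu(C)=\prod_{j\in C}a_j$ is a
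positive integer. The $s_j$ with $j\in C$ are units modulo $t$, and
$$\mu(C)\prod_{j\in C}s_j=\prod_{j\in C}(t-s_j),$$
so $\mu(C)\equiv\pm1\pmod t$. Hence $\mu(C)\geq t-1$ or $\mu(C)=1$.
In the second case all weights on $C$ are $\frac12$, so $t=2$, and the claim
holds as well.
\hfill$\Box$

\bigskip
From now on $\kappa$ and $a_1,\dots,a_n$ are fixed as in
lemma \ref{t2.2} (a).

\begin{remarks}\label{t2.3}
(i) Part (a) is classical, see \cite[Lemma 1.5]{Sa}. The use of $\kappa$ for
classification goes back to Arnold and to Orlik and Randell;
\cite[section 3]{HK} gives the history.

(ii) The first relation in (b) is \cite[(4.1)]{HK}. The second one occurs
for chains in step 3 of the proof of \cite[Theorem 6.1]{HK}, after the chain
type has been established. Most of the simplification here comes from using
it at the start, for arbitrary $\kappa$.

(iii) The product formula and the congruence in the proof of (c) are
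contained in \cite[(4.4), (4.6)]{HK} and \cite[Lemma 4.1]{HZ}, where they are
obtained from explicit formulas for the weights.
\end{remarks}

\section{The bound for the weighted degree}\label{s3}

\noindent
Let $p_1=2<p_2=3<\dots$ be the prime numbers, and put
$$l(n):=\prod_{i=1}^n\frac{p_i}{p_i-1}.$$

\begin{theorem}\label{t3.1}\cite[Theorem 4.1]{HK}
(a) $d\leq l(n)\cdot\mu$.

(b) If $n\geq2$ and all $w_j<\frac12$, then $d\leq l(n-1)\cdot\mu$.
\end{theorem}

The proof comes after the next lemma. Let $D:=\{t_1,\dots,t_n\}$ be the set
of denominators, so $1\notin D$. For $t\in D$ put
$N_t:=\{j\in N\mid t_j=t\}$.

\begin{lemma}\label{t3.2}
There are numbers $\theta_t\in(0,1]$ for $t\in D\cup\{1\}$ such that each
$t\in D$ has a divisor $t'\in D\cup\{1\}$ with $t'<t$ and
\begin{equation}\label{3.1}
\theta_t\geq1-\frac{t'}{t},\qquad
\mu(N_t)\geq\frac{t}{t'}\cdot\frac{\theta_t}{\theta_{t'}}.
\end{equation}
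\end{lemma}

{\bf Proof:}
Put $\theta_1:=1$, and for $t\in D$
$$\theta_t:=\begin{cases}
1-\frac1t&\textup{if }N_t\textup{ contains a cycle},\\
\max(1-w_j\mid j\in N_t)&\textup{otherwise}.
\end{cases}$$
In both cases $\theta_t\geq1-w_j$ for all $j\in N_t$.

If $N_t$ contains a cycle, then $t':=1$ works by lemma \ref{t2.2} (c).
Otherwise there is a $j\in N_t$ with $k:=\kappa(j)\notin N_t$.
By lemma \ref{t2.2} (b), $t':=t_k$ is a proper divisor of $t$, and
$$1-\theta_t\leq\frac{s_j}{t}\leq\frac{u_k}{t}
=\frac{t'}{t}(1-w_k)\leq\frac{t'}{t}\,\theta_{t'}.$$
This gives both inequalities, since $\theta_{t'}\leq1$ and since
$\theta_t/(1-\theta_t)$ is one of the factors of $\mu(N_t)$.
\hfill$\Box$

\bigskip
{\bf Proof of theorem \ref{t3.1}:}
(a) Fix a map $t\mapsto t'$ as in lemma \ref{t3.2}. Call $T\subset D$
{\it closed} if $t'\in T\cup\{1\}$ for all $t\in T$. The set $D$ is closed and
has least common multiple $d$. Let $T$ be a minimal set with these two
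properties, and put
$$L:=T-\{t'\mid t\in T\}.$$
Each $t\in T$ is the product of the successive quotients in the sequence
$t,t',t'',\dots,1$. Therefore $d$ divides $\prod_{t\in T}t/t'$, and
\eqref{3.1} gives
\begin{equation}\label{3.2}
\mu\ \geq\ \prod_{t\in T}\frac{t}{t'}\cdot
\prod_{t\in T}\frac{\theta_t}{\theta_{t'}}
\ \geq\ d\cdot\prod_{t\in L}\theta_t.
\end{equation}
Indeed, each $\theta_t$ with $t\in T-L$ cancels against a denominator, and
the remaining denominators are $\leq1$.

For $t\in L$ the set $T-\{t\}$ is closed, so its least common multiple is
smaller than $d$. Thus some prime $q_t$ occurs in $t$ with a higher exponent
than in any other element of $T\cup\{1\}$. The primes $q_t$, $t\in L$, are
therefore distinct, and $q_t$ divides $t/t'$. By \eqref{3.1},
$\theta_t\geq1-1/q_t$. Hence
\begin{equation}\label{3.3}
\frac{d}{\mu}\leq\prod_{t\in L}\frac{q_t}{q_t-1}\leq l(|L|)\leq l(n).
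\end{equation}

(b) By \eqref{3.3} we may assume $|L|=n$. Then $L=T=D$, and so $t'=1$ for all
$t\in D$. Number the variables such that $t_1<\dots<t_n$.
The $i$ distinct primes $q_{t_1},\dots,q_{t_i}$ are $\leq t_i$, so
$t_i\geq p_i$. Also $t_1\geq3$ because $w_1<\frac12$, and so $t_2\geq4$.
Now \eqref{3.1} and \eqref{3.2} give
$$\frac{d}{\mu}\leq\prod_{i=1}^n\frac{t_i}{t_i-1}
\leq\frac32\cdot\frac43\cdot\prod_{i=3}^n\frac{p_i}{p_i-1}
\leq2\prod_{i=2}^{n-1}\frac{p_i}{p_i-1}=l(n-1).$$
\hfill$\Box$

\begin{remarks}\label{t3.3}
(i) Two ideas in this proof are adapted from \cite{HK}. The estimate (4.14)
there loses a factor at each leaf of a tree, and here $L$ plays the role of
the set of leaves. The assignment of distinct primes and the factor
$\frac32\cdot\frac43$ appear in the proof of Lemma 4.4 there.

(ii) With $\mu:=\mu(N)$, the proof applies to all rational weights in
$(0,\frac12]$ which satisfy equations \eqref{2.1}, whether or not they belong
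to an isolated singularity. So it also gives the more general estimates in
\cite[Theorem 4.3 (b), (c)]{HK}.

(iii) The monodromy is induced by the map $x_j\mapsto e^{2\pi iw_j}x_j$.
Its order divides $d$ and thus obeys the same bounds.

(iv) The primes $q_t$ divide $d$, so \eqref{3.3} also shows
$\varphi(d)\leq\mu$ for Euler's function $\varphi$. This would be clear if a
primitive $d$-th root of unity were always an eigenvalue of the monodromy,
but that fails in examples in \cite[section 5]{HZ}.

(v) Neither constant can be lowered. For $x_1^{p_1}+\dots+x_n^{p_n}$ one has
equality in (a). For $n\geq2$ and $k\geq2$ the polynomial
$$x_1^{2^k}+x_2^2x_1+x_3^{p_2}+\dots+x_n^{p_{n-1}}$$
has weights $<\frac12$ and satisfies
$d/\mu=\frac{2^k}{2^k+1}\cdot l(n-1)$.
\end{remarks}

\section{Prime Milnor numbers}\label{s4}

\noindent
In this section $t_0:=1$ and $u_0:=1$, and $\Phi_m$ is the $m$-th cyclotomic
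polynomial.

\begin{theorem}\label{t4.1}\cite[Theorem 6.1]{HK}
Suppose that all $w_j<\frac12$ and that $\mu$ is prime. After a renumbering
of the variables the following holds.

(a) All $a_j\geq2$, and
$$f=c_1x_1^{a_1+1}+c_2x_2^{a_2}x_1+\dots+c_nx_n^{a_n}x_{n-1}
\quad\textup{with }c_1,\dots,c_n\in\C^*.$$
The only map as in lemma \ref{t2.2} (a) is the chain $\kappa(1)=1$,
$\kappa(j)=j-1$ for $j\geq2$. Rescaling the variables makes all $c_j=1$,
so the weights determine $f$ up to right equivalence.

(b) $d=t_n$ and $\mu=u_n$, and for $i\in N$
\begin{gather*}
t_i=(a_1+1)a_2\cdots a_i,\qquad s_i=u_{i-1},\\
u_i=t_i-t_{i-1}+\dots+(-1)^it_0.
\end{gather*}

(c) $\Delta$ is the product of the $\Phi_m$ over those divisors $m$ of $t_n$
for which
$$i(m):=\min(i\geq0\mid m\textup{ divides }t_i)\equiv n\pmod2.$$
In particular, the eigenvalues of the monodromy are simple.
\end{theorem}

In the notation of \cite{HK}, the alternating sum in (b) is
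$\rho(a_i,\dots,a_2,a_1+1)$.

\bigskip
{\bf Proof:}
Step 1 finds the chain and proves (b). Steps 2 and 3 deduce (a) and (c).

\medskip
{\bf Step 1.}
As $\mu\prod_js_j=\prod_ju_j$, the prime $\mu$ divides some $u_j$.
Starting at this index, apply $\kappa$ until a cycle $C$ is reached for the
first time. Renumber the variables such that the indices visited are
$r,r-1,\dots,1$, where $r\geq1$. So $\mu\mid u_r$, $1\in C$, and
$2,\dots,r\notin C$. Lemma \ref{t2.2} gives
\begin{equation}\label{4.1}
\mu(C)\geq t_1-1\geq u_1\qquad\textup{and}\qquad
s_i\leq u_{i-1}\quad(2\leq i\leq r).
\end{equation}
Therefore
\begin{equation}\label{4.2}
\mu\ \geq\ \mu(C)\prod_{i=2}^r\frac{u_i}{s_i}
\ \geq\ u_1\prod_{i=2}^r\frac{u_i}{u_{i-1}}\ =\ u_r\ \geq\ \mu.
\end{equation}
So equality holds everywhere in \eqref{4.2} and \eqref{4.1}. This means
$s_1=1$, $s_i=u_{i-1}$ for $2\leq i\leq r$, and
$\mu(\{1,\dots,r\})=u_r=\mu$. Every factor of $\mu(N)$ is $>1$, so $r=n$.
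Then $C=\{1\}$, and $\kappa$ is the chain.

Now \eqref{2.1} says $t_1=a_1+1$ and $t_i=a_it_{i-1}$ for $i\geq2$.
Together with $u_i=t_i-s_i=t_i-u_{i-1}$ this proves (b).

\medskip
{\bf Step 2.}
By \eqref{2.1}, $a_jw_j>\frac12>w_j$, so $a_j\geq2$.
Let $x^\alpha$ be a monomial of weighted degree $1$, and let $x_j$ be the last
variable in it. If $j=1$, it is $x_1^{a_1+1}$. Let $j\geq2$.
Monomials in $x_1,\dots,x_i$ have weighted degrees in $\frac{1}{t_i}\Z$.
So $\alpha_jw_j\in\frac{1}{t_{j-1}}\Z$, which means $a_j\mid\alpha_j$.
As $2a_jw_j>1$, we get $\alpha_j=a_j$. The remaining factor has weighted
degree $w_{j-1}\notin\frac{1}{t_{j-2}}\Z$. So it contains $x_{j-1}$, and then
it equals $x_{j-1}$.

Thus the monomials $x_j^{a_j}x_{\kappa(j)}$ are the only ones of weighted
degree $1$, and they all occur in $f$ by the choice of $\kappa$.
Since all $a_i\geq2$, only the $j$-th of them has the form $x_j^ax_k$.
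So $\kappa$ is unique. Rescaling $x_1,\dots,x_n$ one after the other turns
the coefficients into $1$. This proves (a).

\medskip
{\bf Step 3.}
Put $E_i:=\Lambda_{t_i}-\Lambda_{t_{i-1}}+\dots+(-1)^i\Lambda_{t_0}$, so
$E_0=1$. By (b), $E_{i-1}\Lambda_{t_i}=u_{i-1}\Lambda_{t_i}=s_i\Lambda_{t_i}$,
and hence
$$E_{i-1}\cdot\Bigl(\frac{1}{s_i}\Lambda_{t_i}-1\Bigr)
=\Lambda_{t_i}-E_{i-1}=E_i.$$
Theorem \ref{t2.1} gives $\divis\Delta=E_n$. Only roots of unity whose order
$m$ divides $t_n$ occur in $E_n$. Such a root has the coefficient
$\sum_{i=i(m)}^n(-1)^{n-i}$, which is $1$ if $n-i(m)$ is even and $0$
otherwise. This proves (c).
\hfill$\Box$

\begin{remarks}\label{t4.2}
(i) The proof in \cite{HK} also lets $\mu$ divide one factor in the numerator
of a product formula and shows that this factor is at most $\mu$.
Constructing that formula from the leaves and branch points of the graph, and
comparing its factors, takes up steps 1 and 2 there, with the formulas
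(6.2)--(6.8). Here the formula of Milnor and Orlik is used as it stands, and
\eqref{4.2} replaces those two steps. It also yields the weights.

(ii) Steps 2 and 3 above follow the last part of the proof in \cite{HK}.
They are included to make the proof complete.
\end{remarks}

\end{document}
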